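\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\bf Stationary Bratteli diagrams and aperiodic substitutions:\\ a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezuglyi, Kwiatkowski, and Medynets showed that an aperiodic Vershik map on the perfect path space of a stationary ordered Bratteli diagram is conjugate to a substitutional system exactly when none of its minimal components is an odometer. We give a short self-contained proof, in which one comparison of ranks of polynomial matrices replaces the combinatorial core of the earlier arguments. The same comparison proves their theorems on expansiveness of finite rank systems and on recognizability of aperiodic substitutions. We also derive a stationary Bratteli-Vershik model for every aperiodic substitutional system.
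\end{abstract}

\section{Introduction}

Ordered Bratteli diagrams provide models for minimal Cantor systems \cite{HPS} and, more generally, for aperiodic ones \cite{Me}. Forrest \cite{Fo} and Durand, Host, and Skau \cite{DHS} found that the minimal systems given by stationary diagrams are substitutional systems or odometers. Bezuglyi, Kwiatkowski, and Medynets removed the assumption of minimality. Their result \cite[Theorem 6.4]{BKM} reads as follows.

\begin{maintheorem}
Let $B$ be a stationary ordered Bratteli diagram with a perfect path space $X_B$ and an aperiodic Vershik map $\f$. Then $(X_B,\f)$ is conjugate to an aperiodic substitutional system if and only if no minimal component of $(X_B,\f)$ is an odometer.
\end{maintheorem}

The hard part is to show that a system without odometers is expansive. In \cite{BKM} this fact, and also the recognizability of aperiodic substitutions, is obtained by the method of Downarowicz and Maass \cite{DM}, which has two branches. Pairs of orbits with a common cut are treated by repeated surgery on the symbols. Pairs without one are assembled into a large family by means of the enveloping semigroup, and an ``infection lemma'' then produces periodicity. The later proofs of H{\o}ynes \cite{Ho} and Shimomura \cite{Sh} keep this plan. For recognizability, which goes back to Moss\'e \cite{Mo1,Mo2}, the simplest proof we know is that of B\'eal, Perrin, Restivo, and Steiner \cite{BPRS}. It is an induction on the size of the alphabet, resting on the separate combinatorial theorem that elementary morphisms are recognizable at aperiodic points \cite{KMP,BPR}.

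Our goal is to replace these arguments by linear algebra. An orbit of a Vershik map is a nested sequence of tilings of $\Z$. Subdivision of tiles acts linearly on their indicator functions, through a matrix of polynomials in the shift. These matrices have bounded rank, so beyond some level $m$ the rank no longer drops. Consequently, if two orbits agree at level $m$, their difference at every higher level satisfies a linear recurrence and is periodic. The whole argument is contained in Lemma \ref{lem:rank} and Theorem \ref{thm:key}. It uses no minimal sets, no growth of the tiles, and no combinatorics on words, and no result of the papers cited here is assumed.

Several ingredients are borrowed. The nested tilings and the attention to common cuts come from \cite{DM}. Polynomial incidence matrices are known in spectral theory as Fourier matrices (see \cite{BS}), and were used over finite fields by Firicel \cite{Fi}. Saarela \cite{Sa} applied polynomials and linear algebra to equations in finite words, and annihilating polynomials are a standard route to periodicity (see \cite{KS}). Berth\'e, Steiner, Thuswaldner, and Yassawi \cite[Theorem 3.1]{BSTY} proved combinatorially that full rank of the ordinary incidence matrix implies recognizability at aperiodic points. The statement of Theorem \ref{thm:key} is close to the main theorem of \cite{BPRS}, which also allows erasing morphisms and gives sharp bounds; we treat neither. What we believe to be new is the proof.

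\medskip\noindent The sections contain the following.

\medskip\noindent{\it Section \ref{sec:BV}: Bratteli-Vershik systems.} We fix the notation and code orbits by towers.

\medskip\noindent{\it Section \ref{sec:alg}: Algebraic representation of tilings.} We prove the rank lemma and deduce that nested tilings which agree at level $m$ are equal or periodic.

\medskip\noindent{\it Section \ref{sec:rank}: Systems of finite rank.} We show that odometers are the only obstruction to expansiveness.

\medskip\noindent{\it Section \ref{sec:rec}: Recognizability of substitutions.} We show that a non-periodic point has exactly one desubstitution.

\medskip\noindent{\it Section \ref{sec:stat}: Stationary diagrams vs.\ aperiodic substitutions.} We prove the Main Theorem, using only Sections \ref{sec:BV}--\ref{sec:rank}. Then we pass in the opposite direction, from substitutions to diagrams.

\section{Bratteli-Vershik systems}\label{sec:BV}

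For a finite alphabet $A$, let $A^+$ be the set of non-empty words and let $T$ be the left shift on $A^\Z$. A map $A\to A'^+$ is extended to words and sequences by concatenation. A {\it substitution} is any map $\sigma:A\to A^+$. Its {\it language} $L(\sigma)$ consists of the factors of the words $\sigma^n(a)$, where $n\ge1$ and $a\in A$. The {\it substitutional system} $(X_\sigma,T)$ consists of the two-sided sequences all of whose factors lie in $L(\sigma)$. As in \cite{BKM}, a letter of $A$ need not occur in $X_\sigma$.

A system is {\it aperiodic} if it has no finite orbit, and $\sigma$ is aperiodic if $X_\sigma$ is non-empty and aperiodic. An {\it odometer} is a system conjugate to an infinite inverse limit of finite cycles. Odometers are minimal.

\begin{definition}
An {\it ordered Bratteli diagram} $B$ has finite non-empty vertex sets $V_0=\{v_0\},V_1,V_2,\dots$ and, for $n\ge1$, a finite set of edges from $V_{n-1}$ to $V_n$. Every vertex emits an edge, every vertex except $v_0$ receives one, and the edges entering each vertex are linearly ordered. The compact space of infinite paths starting at $v_0$ is denoted by $X_B$. The paths made of maximal edges form the set $X_{\max}$, and those made of minimal edges form $X_{\min}$.

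A {\it Vershik map} is a homeomorphism $\f$ of $X_B$ such that $\f(X_{\max})=X_{\min}$ and such that, on a path outside $X_{\max}$, it replaces the first non-maximal edge by its successor and the preceding edges by the minimal path to the source of that successor.
\end{definition}

Each vertex is the end of exactly one finite minimal path. Two distinct minimal paths therefore pass through different vertices at all large levels, and so
\begin{equation}\label{eq:min}
|X_{\min}|\le\liminf_n|V_n|.
\end{equation}

For $v\in V_n$, list the paths from $v_0$ to $v$ as $(v,0),\dots,(v,h_n(v)-1)$ in lexicographic order, the last edge being the most significant. Let $P_n$ be the set of all paths from $v_0$ to $V_n$, and put
$$\psi_n(v)=(v,0)(v,1)\cdots(v,h_n(v)-1)\in P_n^+ .$$
For $n\ge2$, let $\sigma_n(v)\in V_{n-1}^+$ list, in order, the sources of the edges entering $v$. Deleting the last edge of every path turns $\psi_n(v)$ into $\psi_{n-1}(\sigma_n(v))$.

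Define $\pi_n:X_B\to P_n^\Z$ by letting $\pi_n(x)[k]$ be the first $n$ edges of $\f^kx$. These maps are continuous, they satisfy $\pi_n\f=T\pi_n$, and together they separate points. Also $\pi_n(x)$ determines $\pi_{n-1}(x)$. By the definition of $\f$, a symbol $(v,i)$ of $\pi_n(x)$ is followed by $(v,i+1)$ if $i<h_n(v)-1$, and by some $(w,0)$ otherwise. Hence {\it $\pi_n(x)$ is a concatenation of words $\psi_n(v)$.}

\section{Algebraic representation of tilings}\label{sec:alg}

Fix finite alphabets $A_n$ $(n\ge1)$, maps $\sigma_n:A_n\to A_{n-1}^+$ $(n\ge2)$, and positive integers $h_1(a)$, $a\in A_1$. If $\sigma_n(a)=a_1\cdots a_d$, put $h_n(a)=h_{n-1}(a_1)+\dots+h_{n-1}(a_d)$.

\begin{definition}
An {\it $n$-block} is an interval $[k,k+h_n(a))$ of $\Z$ carrying a label $a\in A_n$. For $n\ge 2$, its {\it subdivision} is the row of $(n-1)$-blocks that fills the same interval and whose labels spell $\sigma_n(a)$. By iteration, a block can be subdivided to any lower level.

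An {\it $n$-tiling} is a partition of $\Z$ into $n$-blocks. The left endpoints of its blocks are its {\it cuts}. It is {\it periodic} if some non-zero translation preserves it, or equivalently if its sequence of labels is periodic. A {\it hierarchy} is a sequence $\xi=(\xi_n)_{n\ge1}$ in which $\xi_n$ is an $n$-tiling and is the subdivision of $\xi_{n+1}$.
\end{definition}

We work over the field $\F_3$, because it is finite and $1,0,-1$ are distinct in it. The ring $R=\F_3[t,t^{-1}]$ acts on two-sided sequences over $\F_3$ by $(tf)[k]=f[k-1]$.

\begin{definition}
For a set $S$ of $n$-blocks, let $[S]$ be the column vector, indexed by $A_n$, whose entry $a$ is the indicator sequence of the left endpoints of the blocks of $S$ labeled $a$.

For $n\le N$, define the $A_n\times A_N$ matrix $M_{n,N}$ over $R$ as follows. Subdivide to level $n$ the $N$-block that starts at $0$ and has label $b$. Then $M_{n,N}(a,b)=\sum t^k$, where $k$ runs over the left endpoints of the resulting blocks labeled $a$.
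\end{definition}

Let $S$ be a set of disjoint $N$-blocks and let $S'$ be its subdivision to level $n$. Offsets add under subdivision, so
\begin{equation}\label{eq:lin}
[S']=M_{n,N}[S],\qquad M_{m,N}=M_{m,n}M_{n,N}\quad(m\le n\le N).
\end{equation}

\begin{example}
If every $\sigma_n$ is $a\mapsto ab$, $b\mapsto ba$ and $h_1\equiv1$, then
$$M_{n,n+1}=\begin{pmatrix}1&t^{h}\\ t^{h}&1\end{pmatrix},\qquad h=2^{n-1}.$$
This matrix is non-singular, although the ordinary incidence matrix is singular.
\end{example}

\begin{lemma}\label{lem:rank}
Suppose that $\liminf|A_n|<\infty$. Then there is a level $m$ such that for every $n\ge m$ one can find $N\ge n$, $p\ge1$, and a matrix $C$ over $R$ with
$$(t^p-1)\,M_{n,N}=C\,M_{m,N}.$$
\end{lemma}

\begin{proof}
Compute ranks over the field $\F_3(t)$ and put $\kappa(n)=\min_{N\ge n}\rk M_{n,N}$. Since $M_{n,N}$ has $|A_N|$ columns, $\kappa$ is bounded. Let $m$ be a level at which $\kappa$ is largest.

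Given $n\ge m$, choose $N\ge n$ with $\rk M_{n,N}=\kappa(n)$. Then
$$\rk M_{n,N}\le\kappa(m)\le\rk M_{m,N}.$$
By (\ref{eq:lin}), the row space of $M_{m,N}$ is contained in that of $M_{n,N}$, so the two spaces are equal. Clearing denominators gives $qM_{n,N}=C'M_{m,N}$, with $0\ne q\in R$ and $C'$ over $R$. Finally, $t$ is a unit of the finite ring $R/(q)$, so $q$ divides $t^p-1$ for some $p\ge1$.
\end{proof}

\begin{theorem}\label{thm:key}
Suppose that $\liminf|A_n|<\infty$, and let $m$ be as in Lemma \ref{lem:rank}. If $\xi\ne\eta$ are hierarchies with $\xi_m=\eta_m$, then every $\xi_n$ is periodic.
\end{theorem}

\begin{proof}
Put $d_n=[\xi_n]-[\eta_n]$, so that $d_m=0$.

(1) {\it The differences are periodic.} For $n\ge m$, take $N,p,C$ from the lemma. By (\ref{eq:lin}),
\begin{equation}\label{eq:per}
(t^p-1)d_n=(t^p-1)M_{n,N}d_N=CM_{m,N}d_N=Cd_m=0 .
\end{equation}

(2) {\it At some level there is no common cut.} Fix $n>m$ with $d_n\ne0$, and take the corresponding $N$. Assume that $k$ is a cut of both $\xi_N$ and $\eta_N$. Let $d_j^+$ be equal to $d_j$ on $[k,\infty)$ and to zero elsewhere. Applying (\ref{eq:lin}) to the blocks that lie in $[k,\infty)$, we get $d_j^+=M_{j,N}d_N^+$ for all $j\le N$. So the computation (\ref{eq:per}) applies to $d^+$, and $d_n^+$ is periodic as well. A periodic sequence that vanishes on a half-line is zero. This gives first $d_n^+=0$ and then $d_n=0$, a contradiction.

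(3) For $j\ge N$, the tilings $\xi_j$ and $\eta_j$ have no common cut either. Hence a block of $\xi_j$ labeled $a$ starts at $k$ if and only if the entry $a$ of $d_j$ equals $1$ at $k$. By (1), $\xi_j$ is periodic, and so are its subdivisions.
\end{proof}

When the data do not depend on the level, a hierarchy can be moved upwards. This device is taken from \cite{DHS}.

\begin{corollary}\label{cor:stat}
Suppose that $A_n$ and $\sigma_n$ do not depend on $n$. If $\xi\ne\eta$ are hierarchies with $\xi_1=\eta_1$, then every $\xi_n$ is periodic.
\end{corollary}

\begin{proof}
Take an $m$-tiling $\zeta$ with the same sequence of labels as $\xi_1$, and match the blocks of the two tilings in order. The tilings $\xi_2,\xi_3,\dots$ arise from $\xi_1$ by successively grouping blocks and labeling the groups. Perform the same operations on $\zeta$, and fill in the levels below $m$ by subdivision. The result is a hierarchy $\xi'$ in which $\xi'_m=\zeta$ and $\xi'_{m+j}$ has the same sequence of labels as $\xi_{1+j}$. In the same way, $\eta$ gives a hierarchy $\eta'\ne\xi'$ with $\eta'_m=\zeta$. Now apply Theorem \ref{thm:key} to $\xi'$ and $\eta'$.
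\end{proof}

\section{Systems of finite rank}\label{sec:rank}

Let $(X_B,\f)$ be a Bratteli-Vershik system. Take $A_n=V_n$, with $\sigma_n$ and $h_n$ as in Section \ref{sec:BV}. The decomposition of $\pi_n(x)$ into words $\psi_n(v)$ is an $n$-tiling $\xi_n(x)$, which carries the same information as $\pi_n(x)$. These tilings form a hierarchy $\xi(x)$, and $\xi(x)$ determines $x$.

The next statement contains \cite[Theorem 4.8]{BKM} and the theorem of \cite{DM}.

\begin{theorem}\label{thm:exp}
Let $(X_B,\f)$ be aperiodic, with $\liminf|V_n|<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\f$ is expansive;
\item[\rm(ii)] no minimal component is an odometer;
\item[\rm(iii)] $\pi_m$ is injective for some $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (iii), the system is conjugate to a subshift, which gives (i). Expansiveness passes to subsystems, while an odometer is an isometry of an infinite compact metric space and so is not expansive. Thus (i) implies (ii).

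Assume (ii), and take $m$ from Theorem \ref{thm:key}. Suppose that $\pi_m(x)=\pi_m(y)$ with $x\ne y$. Then every $\pi_n(x)$ is periodic. So, if $Z$ is the orbit closure of $x$, every $\pi_n(Z)$ is a finite cycle. The maps $\pi_n$ separate points, and by compactness they identify $Z$ with the inverse limit of these cycles. By aperiodicity $Z$ is infinite. Hence $Z$ is an odometer, contrary to (ii).
\end{proof}

\section{Recognizability of substitutions}\label{sec:rec}

Let $\sigma:A\to A^+$ be a substitution. A {\it representation} of $x\in X_\sigma$ is a pair $(y,i)$ such that
$$x=T^i\sigma(y),\qquad y\in X_\sigma,\qquad 0\le i<|\sigma(y[0])|.$$
The substitution is {\it recognizable} if each $x\in X_\sigma$ has exactly one representation. Existence is the usual compactness argument.

\begin{lemma}\label{lem:exist}
Every $x\in X_\sigma$ has a representation.
\end{lemma}

\begin{proof}
Let $\ell=\max_a|\sigma(a)|$. For $r>\ell$, the word $x[-r,r]$ occurs in some $\sigma^n(a)$ with $n\ge2$, hence in $\sigma(w_r)$ for some $w_r\in L(\sigma)$. Index $w_r$ so that the image of its letter number $0$ covers $x[0]$, say at position $i_r<\ell$. Then $w_r$ extends at least $r/\ell-1$ letters to each side of that letter. Along a subsequence, $i_r$ is constant and $w_r$ converges coordinatewise. The limit is a representation of $x$.
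\end{proof}

The following theorem is \cite[Theorem 5.17]{BKM}, in the stronger form found in \cite{BSTY}.

\begin{theorem}\label{thm:rec}
Every non-periodic point of $X_\sigma$ has exactly one representation. In particular, aperiodic substitutions are recognizable.
\end{theorem}

\begin{proof}
Take $A_n=A$, $\sigma_n=\sigma$, and $h_1\equiv1$, so that a point $x\in X_\sigma$ is a $1$-tiling. Call a tiling {\it legal} if its sequence of labels lies in $X_\sigma$. A representation of $x$ is the same thing as a legal $2$-tiling with subdivision $x$. By Lemma \ref{lem:exist}, every legal $n$-tiling is the subdivision of a legal $(n+1)$-tiling. Two different representations of $x$ therefore extend to hierarchies $\xi\ne\eta$ with $\xi_1=\eta_1=x$. By Corollary \ref{cor:stat}, $x$ is then periodic.
\end{proof}

\section{Stationary diagrams vs.\ aperiodic substitutions}\label{sec:stat}

\begin{definition}
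An ordered Bratteli diagram is {\it stationary} if the sets $V_n$, $n\ge1$, are copies of one alphabet $A$ and the maps $\sigma_n$, $n\ge2$, are copies of one substitution $\sigma$, called the substitution {\it read on} the diagram. The numbers $h_1(a)$ are arbitrary.
\end{definition}

\subsection{From diagrams to substitutions}

Step (2) below is a variant of the splitting used in \cite[Proposition 23]{DHS} and in \cite{BKM}.

\begin{proof}[Proof of the Main Theorem]
A substitutional system is expansive, so the ``only if'' part follows from Theorem \ref{thm:exp}. Conversely, assume that no minimal component is an odometer. By the same theorem, $\pi_m$ is injective for some $m$.

(1) {\it Choice of levels.} Every sequence of positive integers has a non-decreasing subsequence. Applying this to $(h_n(a))_{n\ge m}$ for each $a\in A$ in turn, we find $N\ge m$ and $k\ge1$ with
$$h_N(a)\le h_{N+k}(a)\quad\text{for all }a\in A.$$
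The map $\pi_N$ is a conjugacy onto the subshift $Y=\pi_N(X_B)$. Write $\psi=\psi_N$. On a block of $\xi_{N+j}(x)$ labeled $a$, the sequence $\pi_N(x)$ reads $\psi\sigma^j(a)$, a word of length $h_{N+j}(a)$.

(2) {\it The substitution.} By (1), we can split $\psi\sigma^k(a)$ into $h_N(a)$ non-empty words. Call them $\tau(a,0),\dots,\tau(a,h_N(a)-1)$, from left to right. Also put $\tau(a)=\psi(a)$ for $a\in A$. This defines a substitution $\tau$ on $P_N\sqcup A$ with $\tau\psi=\psi\sigma^k$. Hence
\begin{equation}\label{eq:words}
\tau^{j+1}(a)=\tau^j\psi(a)=\psi\sigma^{kj}(a),\qquad a\in A,\ j\ge0,
\end{equation}
and $\tau^j(a,i)$ is a factor of this word. Thus $L(\tau)$ is exactly the set of factors of the words (\ref{eq:words}).

(3) {\it The equality $X_\tau=Y$.} Every vertex lies on an infinite path, so each word (\ref{eq:words}) occurs in $Y$. As $Y$ is a subshift, $X_\tau\subseteq Y$.

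Now let the orbit of $x$ avoid $X_{\min}$. The sets of cuts of $\xi_n(x)$ decrease with $n$, and their intersection is $\{i:\f^ix\in X_{\min}\}=\emptyset$. So any finite interval lies in a single block of $\xi_{N+kj}(x)$ once $j$ is large, and $\pi_N(x)\in X_\tau$. By (\ref{eq:min}), this covers all but countably many $x$. Since $X_B$ is perfect, such $x$ are dense, and $Y\subseteq X_\tau$.

Thus $(X_B,\f)$ is conjugate to $(X_\tau,T)$, which is therefore aperiodic.
\end{proof}

\begin{remark}
(1) If $h_1\equiv1$, the substitution read on $B$ can serve as $\tau$. Indeed, using Corollary \ref{cor:stat} in the proof of Theorem \ref{thm:exp} shows that $\pi_1$ is injective, and step (3) with $N=k=1$ gives $\pi_1(X_B)=X_\sigma$.

(2) We have not assumed that all heights $h_n(a)$ tend to infinity. Aperiodicity does not guarantee this: the diagram with $a\mapsto aba$, $b\mapsto b$, and $h_1\equiv1$ carries the dyadic odometer.

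(3) Perfectness can be dropped. Let $W_n$ be the set of words that label $|A|+1$ consecutive blocks of some $\xi_n(x)$. Then $W_n$ consists of the factors of length $|A|+1$ of the words in $\sigma(W_{n+1})$. A sequence in a finite set in which each term is a fixed function of the next is periodic, so in step (1) we may take $k$ divisible by the period of $(W_n)$. In step (2), use the alphabet $P_N\sqcup W_N$, with $\tau(w)=\psi(w)$ for $w\in W_N$. All words $\psi\sigma^{kj}(w)$ occur in $Y$, so $X_\tau\subseteq Y$. By (\ref{eq:min}) and aperiodicity, an orbit visits $X_{\min}$ at most $|A|$ times. Hence, for every $x$, any finite interval is covered by $|A|+1$ consecutive blocks of $\xi_{N+kj}(x)$ once $j$ is large, and $Y\subseteq X_\tau$.
\end{remark}

\subsection{From substitutions to diagrams}

For completeness we deduce the converse result \cite[Theorem 6.6]{BKM} from Theorem \ref{thm:rec}. The construction is the familiar collaring of letters (compare \cite{AP}), and it does not need the nesting property assumed in \cite{BKM}.

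Call a letter $a$ {\it long} if $|\sigma^n(a)|\to\infty$, and {\it short} otherwise. The image of a short letter contains only short letters, and the image of a long letter contains a long one. The next lemma is \cite[Proposition 5.5]{BKM}; see also \cite{MR}.

\begin{lemma}\label{lem:short}
If $\sigma$ is aperiodic, there is $r\ge1$ such that every word of length $r$ in $L(\sigma)$ contains a long letter.
\end{lemma}

\begin{proof}
(1) For a long letter $a$, let $\rho(a)$ be the last long letter of $\sigma(a)$, and let $S_n(a)$ be the longest suffix of $\sigma^n(a)$ made of short letters. Its length does not decrease with $n$. Put $q=|A|!$ and $b=\rho^q(a)$, so that $\rho^q(b)=b$, and let $u=S_q(b)$. Then $\sigma^{qj}(b)$ ends with
$$b\,u\,\sigma^q(u)\cdots\sigma^{q(j-1)}(u).$$
The words $\sigma^{qi}(u)$ have bounded length and each determines the next, so they form an eventually periodic sequence. If $u$ were non-empty, $X_\sigma$ would contain a periodic point. Hence $u$ is empty, and $S_{q+qj}(a)=\sigma^{qj}(S_q(a))$ has bounded length. The same argument applies to prefixes. So some constant $c$ bounds the length of every prefix or suffix made of short letters of any word $\sigma^n(a)$, with $n\ge0$ and $a\in A$.

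(2) Let $w\in L(\sigma)$ consist of short letters, with $|w|>1$. Take the least $n$ such that $w$ occurs in some $\sigma^n(a)$. This word is a product of $|\sigma(a)|$ pieces of the form $\sigma^{n-1}(a')$. None of them contains $w$, so $w$ meets each in a prefix or a suffix. Hence $|w|\le c\,|\sigma(a)|$.
\end{proof}

\begin{theorem}
If $\sigma$ is aperiodic, then $(X_\sigma,T)$ is conjugate to a Vershik map of a stationary ordered Bratteli diagram.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rec}, each $x\in X_\sigma$ has a unique representation $(Dx,i(x))$. The map $x\mapsto(Dx,i(x))$ has a compact graph, so it is continuous. Take $r$ from Lemma \ref{lem:short}.

(1) {\it The diagram.} For $n\ge1$, let $V_n=\{x[-r,r]:x\in X_\sigma\}$. Join $v_0$ to each vertex of $V_1$ by one edge. For $n\ge2$, a vertex $w\in V_n$ with central letter $a$ receives edges numbered $0,\dots,|\sigma(a)|-1$, in this order. The source of edge $i$ is the factor of $\sigma(w)$ of length $2r+1$ centered at position $i$ of the central piece $\sigma(a)$. Thus edge $i(x)$ into $(Dx)[-r,r]$ has source $x[-r,r]$, and every vertex emits an edge. We obtain a stationary diagram $B$.

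Let $\Phi(x)\in X_B$ be the path that visits $(D^{n-1}x)[-r,r]$ at level $n$ and then follows the edge numbered $i(D^{n-1}x)$, for all $n\ge1$. The map $\Phi$ is continuous.

(2) {\it $\Phi$ is bijective.} Given a finite path ending at $w$, take $y\in X_\sigma$ with $y[-r,r]=w$. Go back along the path, applying $T^i\sigma$ for each edge numbered $i$, until level $1$ is reached. By uniqueness of representations, the image under $\Phi$ of the resulting point begins with the given path. So $\Phi$ has dense image and is onto.

The first $n+1$ edges of $\Phi(x)$ determine the word $w=(D^nx)[-r,r]$ and the position of $\sigma^n(w)$ in $x$. The image of the central letter of $w$ covers the origin, and $w$ has a long letter on each side of its center. Letting $n\to\infty$, we see that $\Phi(x)$ determines $x$.

(3) {\it $\Phi T\Phi^{-1}$ is a Vershik map.} If $i(x)<|\sigma((Dx)[0])|-1$, then $DTx=Dx$ and $i(Tx)=i(x)+1$. Otherwise $DTx=TDx$ and $i(Tx)=0$. Iterating this rule shows that $\Phi T\Phi^{-1}$ sends each non-maximal path to its successor, which is not minimal, and each maximal path to a minimal one. Being a bijection, it maps $X_{\max}$ onto $X_{\min}$.
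\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J. E. Anderson and I. F. Putnam, Topological invariants for substitution tilings and their associated $C^*$-algebras, {\it Ergodic Theory Dynam. Systems} 18 (1998), 509--537.

\bibitem{BPR} M.-P. B\'eal, D. Perrin, and A. Restivo, Recognizability of morphisms, {\it Ergodic Theory Dynam. Systems} 43 (2023), 3578--3602.

\bibitem{BPRS} M.-P. B\'eal, D. Perrin, A. Restivo, and W. Steiner, Recognizability in $S$-adic shifts, arXiv:2302.06258.

\bibitem{BSTY} V. Berth\'e, W. Steiner, J. M. Thuswaldner, and R. Yassawi, Recognizability for sequences of morphisms, {\it Ergodic Theory Dynam. Systems} 39 (2019), 2896--2931.

\bibitem{BKM} S. Bezuglyi, J. Kwiatkowski, and K. Medynets, Aperiodic substitution systems and their Bratteli diagrams, {\it Ergodic Theory Dynam. Systems} 29 (2009), 37--72. Statement numbers refer to arXiv:0705.4080.

\bibitem{BS} A. I. Bufetov and B. Solomyak, A spectral cocycle for substitution systems and translation flows, arXiv:1802.04783.

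\bibitem{DM} T. Downarowicz and A. Maass, Finite-rank Bratteli-Vershik diagrams are expansive, {\it Ergodic Theory Dynam. Systems} 28 (2008), 739--747.

\bibitem{DHS} F. Durand, B. Host, and C. Skau, Substitutional dynamical systems, Bratteli diagrams and dimension groups, {\it Ergodic Theory Dynam. Systems} 19 (1999), 953--993.

\bibitem{Fi} A. Firicel, Rational approximations to algebraic Laurent series with coefficients in a finite field, arXiv:1102.5764.

\bibitem{Fo} A. H. Forrest, $K$-groups associated with substitution minimal systems, {\it Israel J. Math.} 98 (1997), 101--139.

\bibitem{HPS} R. H. Herman, I. F. Putnam, and C. F. Skau, Ordered Bratteli diagrams, dimension groups and topological dynamics, {\it Internat. J. Math.} 3 (1992), 827--864.

\bibitem{Ho} S.-M. H{\o}ynes, Finite-rank Bratteli-Vershik diagrams are expansive -- a new proof, arXiv:1411.3371.

\bibitem{KMP} J. Karhum\"aki, J. Ma\v{n}uch, and W. Plandowski, A defect theorem for bi-infinite words, {\it Theoret. Comput. Sci.} 292 (2003), 237--243.

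\bibitem{KS} J. Kari and M. Szabados, An algebraic geometric approach to Nivat's conjecture, {\it Inform. and Comput.} 271 (2020), 104481.

\bibitem{MR} G. R. Maloney and D. Rust, Beyond primitivity for one-dimensional substitution subshifts and tiling spaces, arXiv:1604.01246.

\bibitem{Me} K. Medynets, Cantor aperiodic systems and Bratteli diagrams, {\it C. R. Math. Acad. Sci. Paris} 342 (2006), 43--46.

\bibitem{Mo1} B. Moss\'e, Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution, {\it Theoret. Comput. Sci.} 99 (1992), 327--334.

\bibitem{Mo2} B. Moss\'e, Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques, {\it Bull. Soc. Math. France} 124 (1996), 329--346.

\bibitem{Sa} A. Saarela, Systems of word equations, polynomials and linear algebra: a new approach, arXiv:1401.7498.

\bibitem{Sh} T. Shimomura, Finite-rank Bratteli-Vershik homeomorphisms are expansive, arXiv:1606.00296.

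\end{thebibliography}

\end{document}
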